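\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theora}{Theorem A}
\numberwithin{equation}{section}

\title[The Poisson-Voronoi cell around a convex body]{The Poisson-Voronoi cell around an arbitrary convex body in any dimension}
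\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condition the typical Poisson-Voronoi cell, or the zero cell of a Poisson hyperplane process, to contain a convex body $K\subset\R^d$, and let the intensity $\lambda$ grow. We find the limits of the rescaled mean defect volume and of all rescaled mean face numbers, with no regularity assumption on $K$. The other intrinsic volumes are treated under an integrability condition on one area measure. For every polytope we give exact asymptotics of all intrinsic volumes and all face numbers. Finally, for $1<j<d$ and any $K$, the mean defect of the $j$-th intrinsic volume lies between multiples of $\lambda^{-2/(j+1)}$ and $\lambda^{-2/(d+j)}$, and both exponents are optimal. This answers a question of Hug and Schneider. Neither smooth bodies nor polytopes are extremal.
\end{abstract}

\maketitle

\section{Introduction}

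\subsection{Main issue and related questions}

Let $K\subset\R^d$, $d\ge2$, be a convex body with the origin $o$ as an interior point. Add $o$ to a Poisson point process of intensity $\lambda$, and let $K_\lambda$ be the Voronoi cell of $o$ conditioned to contain $K$.

\begin{quote}
\textsc{Question 1:} \textit{What are the exact asymptotics, as $\lambda\to\infty$, of the mean intrinsic volumes and the mean face numbers of $K_\lambda$?}
\end{quote}

Calka, Demichel and Enriquez \cite{CDE} answered this for $d=2$, when $K$ is either a polygon or of class $\cC^2$ with positive curvature. They left higher dimensions open. Since their two cases have different rates, a second question arises.

\begin{quote}
\textsc{Question 2:} \textit{Among all convex bodies $K$, how fast and how slowly can a given mean intrinsic volume of $K_\lambda$ converge?}
\end{quote}

Both questions have a history for polytopes cut out by stationary Poisson or i.i.d.\ hyperplanes missing $K$; see \cite{Kal,BS,BFH,FHZ,HS}. We work in a model that covers Voronoi cells and hyperplane cells together. Let $\Sp$ be the unit sphere and let $q$ be a positive continuous function on $\Sp\times(0,\infty)$ with $C^{-1}\le q(u,t)\le Ct^C$ for $t\ge1$. Let $\eta_\lambda$ be a Poisson process of intensity $\lambda q(u,t)\dd u\dd t$. With $h=h_K$ the support function of $K$, put
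\[
K_\lambda=\{x:\ip xu\le t\text{ for all }(u,t)\in\eta_\lambda\text{ with }t>h(u)\},\qquad q_u=q(u,h(u)).
\]
Writing the nuclei as $2tu$ shows that \emph{the Voronoi cell is the case $q(u,t)=2^dt^{d-1}$}. An even function $q$ of $u$ alone gives the $K$-cell of a stationary Poisson hyperplane process, and a constant $q$ gives the conditioned Crofton cell. We denote by $f_k$ the number of $k$-faces, by $V_j$ the $j$-th intrinsic volume, and we set
\[
D_j(K,\lambda)=\E V_j(K_\lambda)-V_j(K).
\]

\subsection{Answers to Questions 1 and 2: statement of key results}

Standard facts on convex bodies are taken from \cite{Sch}. We write $B$ for the unit ball, $\omega_i$ for the volume of the $i$-dimensional unit ball $B^i$, and $|\cdot|_i$ for $i$-dimensional Hausdorff measure. By Aleksandrov's theorem, the outer normal $u_z$ and the Gauss curvature $\kappa(z)$ exist at almost every $z\in\partial K$, and the product $\varrho(u)$ of the principal radii of curvature exists at almost every $u\in\Sp$. We normalize the area measure of order $j-1$ as
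\[
\Psi_j=\omega_{d-j}^{-1}\tbinom{d-1}{j-1}S_{j-1}(K,\cdot),\quad\text{so that}\quad
\frac{\mathrm d}{\mathrm dt}\Big|_{0^+}V_j(K+tK')=\int h_{K'}\dd\Psi_j .
\]
For $a_1,\dots,a_d\in\R^{d-1}$, let $\iota(a)$ be the number of positive coordinates of $(0,\mathrm e_1)$ in the basis $(1,a_1),\dots,(1,a_d)$, where $\mathrm e_i$ are the standard basis vectors. Let $\Delta=\conv(o,\mathrm e_1,\dots,\mathrm e_{d-1})$. Our constants are
\begin{gather*}
\cM_k(A)=\int_{A^d}\binom{\iota(a)}k\,|\det((1,a_i)_{i})|\dd a,\qquad
a_{d,j}=\frac{d+1}{2(d+3)}\Big(\frac{d+1}{\omega_{d-1}}\Big)^{\frac2{d+1}}\frac{\Gamma(d-j+2+\frac2{d+1})}{(d-j+1)!},\\
b_{d,k}=\frac{\cM_k(B^{d-1})}{(d+1)!}\Big(\frac{d+1}{\omega_{d-1}}\Big)^{\frac{d^2+1}{d+1}}\Gamma\Big(\frac{d^2+1}{d+1}\Big),\qquad
c_{d,k}=(d!)^{d-2}\cM_k(\Delta).
\end{gather*}

\begin{theo}[General case]\label{th:gen}
Let $K$ be any convex body with $o$ in its interior. As $\lambda\to\infty$:
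\begin{enumerate}
\item[$(i)$] $\displaystyle\lambda^{\frac2{d+1}}D_d(K,\lambda)\to a_{d,d}\int_{\partial K}\kappa(z)^{-\frac1{d+1}}q_{u_z}^{-\frac2{d+1}}\dd z\in(0,\infty]$;
\item[$(ii)$] if $1\le j<d$ and $\Psi_j$ has a density in $L^{1+1/d}(\Sp)$, then
\[
\lambda^{\frac2{d+1}}D_j(K,\lambda)\to a_{d,j}\int_{\Sp}\varrho(u)^{\frac1{d+1}}q_u^{-\frac2{d+1}}\,\Psi_j(\mathrm du)<\infty;
\]
\item[$(iii)$] for $0\le k<d$, $\displaystyle\lambda^{-\frac{d-1}{d+1}}\E f_k(K_\lambda)\to b_{d,k}\int_{\partial K}\kappa(z)^{\frac d{d+1}}q_{u_z}^{\frac{d-1}{d+1}}\dd z$.
\end{enumerate}
\end{theo}

The hypothesis in $(ii)$ is void for $j=1$. It holds for every $j$ if $K$ slides freely in a ball, in particular if $K$ is $\cC^2$ with positive curvature. For $j>1$ some hypothesis is necessary (Section \ref{sec:bounds}).

For the hyperplane models, the cases $j=1$ and $k=d-1$ are due to B\"or\"oczky, Fodor and Hug \cite{BFH}; see also \cite{HS}. Kaltenbach \cite{Kal} treated the volume and the vertices for smooth bodies. Fodor, Hug and Ziebarth \cite{FHZ} proved $(i)$ when $K$ slides freely in a ball. A deterministic analogue of $(i)$ for separation bodies is reported without proof in \cite{Sep} as an observation of Mordhorst. For smooth bodies, $(iii)$ is a weighted polar form of a theorem of Reitzner \cite{Rei}.

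Now let $K$ be a polytope. A flag is a maximal chain of faces, and $\flag(\cdot)$ counts flags. For a face $F$ of dimension $j-1$, let $N_F\subset\Sp$ be its set of outer unit normals and $F^\perp$ their linear hull. The polar $(F-z)^\circ$ is taken in the linear hull of $F-z$. Let $Z_F\subset F^\perp$ be the intersection of the half-spaces $\{\ip\cdot\nu\le t\}$, where $(\nu,t)$ runs over a Poisson process of intensity $q_\nu t^{j-1}\dd\nu\dd t$ on $N_F\times(0,\infty)$. For a facet $F$ with normal $u$ we write $q_F=q_u$.

\begin{theo}[Polytopal case]\label{th:poly}
Let $K$ be any polytope with $o$ in its interior. As $\lambda\to\infty$:
\begin{enumerate}
\item[$(i)$] for $2\le j\le d$,
\[
\lambda^{\frac1j}D_j(K,\lambda)\to\frac1{\omega_{d-j}}\sum_{\dim F=j-1}\int_F|(F-z)^\circ|_{j-1}^{-1/j}\dd z\int_{N_F}\E h_{Z_F}(u)\dd u\in(0,\infty),
\]
and for $j=d$ the last integral equals $\Gamma(1+\frac1d)(d/q_F)^{1/d}$;
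\item[$(ii)$] $\displaystyle D_1(K,\lambda)\sim\frac{\log^{d-1}\lambda}{\lambda}\,\frac{c_{d,d-1}}{\omega_{d-1}}\sum_{\dim F=d-1}\frac{\flag(F)}{q_F}$;
\item[$(iii)$] for $0\le k<d$, $\E f_k(K_\lambda)\sim c_{d,k}\flag(K)\log^{d-1}\lambda$.
\end{enumerate}
\end{theo}

For $d=2$ and $q=4t$, these two theorems give the six formulas of Theorems 1.1 and 1.2 in the 2016 version of \cite{CDE}, the perimeter being $2V_1$. For simplicial polytopes and isotropic hyperplanes, $(ii)$ and the cases $k\in\{0,d-1\}$ of $(iii)$ are due to B\"or\"oczky and Schneider \cite{BS}. Part $(iii)$ is a weighted polar form of results on uniform random points in a polytope \cite{BB,Rei}. The orders in $(i)$ mirror those found by B\'ar\'any \cite{Bar} for inscribed random polytopes.

Concerning Question 2, the two extreme values of $j$ were understood.

\begin{theora}[\cite{Kal}; \cite{BS,HS}]
For the $K$-cell of a stationary Poisson hyperplane process with positive continuous directional density, and for large $\lambda$,
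\[
c\lambda^{-\frac2{d+1}}\le D_d(K,\lambda)\le C\lambda^{-\frac1d},\qquad
c\lambda^{-1}\log^{d-1}\lambda\le D_1(K,\lambda)\le C\lambda^{-\frac2{d+1}}.
\]
\end{theora}

Hug and Schneider \cite[Section 1]{HS} pose the analogue for $1<j<d$ as an open problem.

\begin{theo}[Extremal rates]\label{th:rates}
Let $1<j<d$.
\begin{enumerate}
\item[$(i)$] For every $K$ there are $c,C>0$ such that, for large $\lambda$,
\[
c\lambda^{-\frac2{j+1}}\le D_j(K,\lambda)\le C\lambda^{-\frac2{d+j}}.
\]
\item[$(ii)$] The upper order is attained by the sum of $B$ and a $(j-1)$-dimensional cube.
\item[$(iii)$] There is a convex body $K$ such that, for all large $\lambda$,
\[
D_j(K,\lambda)\le\lambda^{-\frac2{j+1}}\exp\big(C\sqrt{\log\lambda}\,\log\log\lambda\big).
\]
\end{enumerate}
\end{theo}

In Theorem A the extremal bodies are smooth bodies and polytopes. For $1<j<d$, their exponents $\frac2{d+1}$ and $\frac1j$ both lie strictly between the extremal ones.

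Section \ref{sec:tools} contains exact formulas for the expectations and the integral estimates that replace regularity assumptions. Theorems \ref{th:gen}, \ref{th:poly} and \ref{th:rates} are proved in Sections \ref{sec:gen}, \ref{sec:poly} and \ref{sec:rates}. Section \ref{sec:further} gives an application to random convex hulls and two open questions.

\section{Strategy and key tools}\label{sec:tools}

Fix $r,R$ with $rB\subset K\subset RB$. In this section the constants $c,C$ depend only on $d,q,r,R$. Throughout, $n=d-j$, and all estimates concern $\lambda\ge1$ and $0<\delta\le1$. Almost surely the hyperplanes defining $K_\lambda$ are locally finite and in general position, and their normals are dense in $\Sp$. Hence $K_\lambda$ is a simple polytope.

\subsection{Separation bodies}

For $x\in\R^d$ let $\phi_x(w)=\ip xw-h(w)$, a concave function of $w$. Put
\[
\cC(x)=\{w:\phi_x(w)>0\},\qquad\sigma(x)=|\cC(x)\cap\Sp|_{d-1},\qquad m(x)=\int_\Sp\phi_x^+(u)\dd u .
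\]
For a point or a finite set $A$ we have $\P(A\subset K_\lambda)=e^{-\lambda m_q(A)}$, where
\[
m_q(A)=\iint\one\{h(u)<t<\max_{x\in A}\ip xu\}\,q(u,t)\dd t\dd u .
\]
Clearly $m_q(x)\ge cm(x)$, and a reverse inequality holds on bounded sets. The maximum of $\phi_x$ on $B$ is $\dist(x,K)$. The mean of a nonnegative concave function on the convex set $\cC(x)\cap B$ is at least its maximum divided by $d+1$. Therefore
\begin{equation}\label{eq:msigma}
d^{-1}\dist(x,K)\,\sigma(x)\le m(x)\le\dist(x,K)\,\sigma(x).
\end{equation}
We also use the following immediate consequence of the definitions:
\begin{equation}\label{eq:slab}
z\pm b\in K,\quad w\in\cC((1+\tau)z)\cap B\quad\Longrightarrow\quad|\ip bw|\le R\tau .
\end{equation}

The function $m$ is convex. Its sublevel sets $K[\delta]=\{m\le\delta\}$ are the separation bodies of \cite{BS,Sep}, and $K[1]\subset CB$. Let
\[
\eps_\delta=h_{K[\delta]}-h,\qquad X_\lambda=h_{K_\lambda}-h .
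\]
By convexity of $m$, the function $s\mapsto\eps_s(u)$ is concave and nondecreasing on $[0,\infty)$.

\begin{lem}\label{lem:mom}
For $u\in\Sp$ and $p\ge1$, $\E X_\lambda(u)^p\le C_p\,\eps_{1/\lambda}(u)^p$.
\end{lem}

A first moment comparison of this kind is stated in \cite{Sep}. Our proof uses instead a Gamma law of the type found in \cite{MZ,CG}.

\begin{proof}
Let $x^*$ be the a.s.\ unique vertex of $K_\lambda$ maximizing $\ip\cdot u$. The Mecke formula \cite[Corollary 3.2.3]{SW} gives $\E e^{sm_q(x^*)}=\lambda^d\Lambda(\lambda-s)$, where
\[
\Lambda(s)=\frac1{d!}\int\one\{u\in\pos(u_1,\dots,u_d)\}\,e^{-sm_q(x)}\prod_i\one\{t_i>h(u_i)\}q(u_i,t_i)\dd u_i\dd t_i
\]
and $x$ is the common point of the $d$ hyperplanes. Taking $s=0$ shows that $\Lambda(\lambda)=\lambda^{-d}$ for every $\lambda>0$. Hence $\E e^{\lambda m_q(x^*)/2}=2^d$. By concavity, $X_\lambda(u)\le\eps_{m(x^*)}(u)\le\max(1,\lambda m(x^*))\,\eps_{1/\lambda}(u)$, and the claim follows.
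\end{proof}

Pointwise bounds on $\eps_\delta$ come from the Macbeath region argument of \cite{BL}, applied in the polar body $K^\circ=\{h\le1\}$. For $w=u/h(u)\in\partial K^\circ$ put $\tau_\delta(w)=\eps_\delta(u)/(h(u)+\eps_\delta(u))$. This is comparable to $\eps_\delta(u)$ and is at most $1-c$.

\begin{lem}\label{lem:mac}
Let $\tau=\tau_\delta(w)$. If $W$ is an $i$-dimensional $o$-symmetric convex set and $h\le1+\tau/2$ on $w+W$, then $\tau^{d-i}|W|_i\le C\delta$. In particular $\eps_\delta\le C\delta^{1/d}$.
\end{lem}

\begin{proof}
There is $x\in K[\delta]$ with $\ip x{(1-\tau)w}=1$. The cap $K^\circ\cap\{\ip x\cdot\ge1\}$ has volume $\int_{\cC(x)\cap\Sp}\int_{h(v)}^{\ip xv}t^{-d-1}\dd t\dd v\le C\delta$. The set $(1-\tau)(w+W)+\frac\tau{2R}B$ lies in $K^\circ$ and is symmetric about $(1-\tau)w$, so half of it lies in the cap. Its volume is at least $c\tau^{d-i}|W|_i$.
\end{proof}

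The next proposition is the main tool for general bodies. Its first step is a Mahler-type inequality for caps, in the spirit of \cite{AFM}.

\begin{prop}\label{prop:key}
For $1\le j\le d$,
\[
\text{\rm(a) }\int_\Sp\eps_\delta^{d+j}\dd\Psi_j\le C\delta^2,\qquad
\text{\rm(b) }\int_\Sp\eps_\delta^{d+2}\dd u\le C\delta^2\!\int_{\partial K}\!\eps_\delta(u_z)\dd z,\qquad
\text{\rm(c) }\int_{K[\delta]}\!\sigma^{d+2}\dd x\le C\delta^d .
\]
\end{prop}

\begin{proof}
\emph{A large pyramid.} Fix $u$, put $\eps=\eps_\delta(u)$, and take $x\in K[\delta]$ with $\phi_x(u)=\eps$. Choose $w_1,\dots,w_d$ in the closure of $\cC(x)\cap B$ so that $D=|\det(w_i)|$ is maximal. By convexity $D\le C\sigma(x)$. By Cramer's rule, the dual basis satisfies $|\ip{w_i^*}w|\le1$ for every unit vector $w\in\cC(x)$. For these $w$ we also have $\ip{x/r}w\ge1$. So the cross-polytope $x/r+\conv(\pm w_i^*)$ lies in the dual cone of $\cC(x)$, which is $\pos(x-K)$. It has volume $c/D$, and $\ip\cdot u\le C$ on it. By scaling and \eqref{eq:msigma}, the pyramid
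\[
x-\{y\in\pos(x-K):\ip yu\le\eps\}\subset\conv(K\cup\{x\})\subset K[\delta]
\]
has volume at least $c\eps^d/\sigma(x)\ge c\eps^{d+1}/\delta$. It has height $\eps$ over the hyperplane $\{\ip\cdot u=h(u)\}$. The part of $\partial K[\delta]$ above mid-height has at least the area of the middle section of the pyramid. Thus
\[
\int_{\partial K[\delta]}\phi_y^+(u)\dd y\ge c\,\eps^{d+1}/\delta,\qquad\int_{K[\delta]}\phi_y^+(u)\dd y\ge c\,\eps^{d+2}/\delta .
\]
Integrate over $u$. The left sides become $\delta|\partial K[\delta]|_{d-1}$ and $\int_{K[\delta]}m\le\delta|K[\delta]\setminus K|_d$. The first gives (a) for $j=1$. The second gives (b), if we use the radial coordinates
\begin{equation}\label{eq:radial}
x=(1+\tau)z,\quad z\in\partial K,\qquad\mathrm dx=h(u_z)(1+\tau)^{d-1}\dd\tau\dd z,
\end{equation}
because $\tau h(u_z)\le\eps_\delta(u_z)$ on $K[\delta]$.

\emph{Proof of {\rm(a)} for $j>1$.} For a smooth body $K'\subset2RB$ let $\cR=\nabla^2h_{K'}+h_{K'}I$ on $\Sp$, and let $e_i$ be the $i$-th elementary symmetric function of its eigenvalues. The Newton tensor $T_i=\partial e_{i+1}/\partial\cR$ is positive semidefinite, has trace $(d-1-i)e_i$, and satisfies $\tr(T_i\cR)=(i+1)e_{i+1}$. It is divergence free because $\cR$ is a Codazzi tensor \cite{Reilly}. For Lipschitz $f\ge0$, integration by parts gives
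\[
(i+1)\int_\Sp fe_{i+1}=\int_\Sp\big(fh_{K'}\tr T_i-\ip{T_i\nabla h_{K'}}{\nabla f}\big)\le C\int_\Sp(f+|\nabla f|)\,e_i .
\]
Take $f=\eps_\delta^{d+i+2}$. Since $\eps_\delta$ and its gradient are bounded by $C$, we have $f+|\nabla f|\le C\eps_\delta^{d+i+1}$. Letting $K'\to K$, weak continuity of area measures yields $\int\eps_\delta^{d+i+2}\dd\Psi_{i+2}\le C\int\eps_\delta^{d+i+1}\dd\Psi_{i+1}$. Now use induction.

\emph{Proof of {\rm(c)}.} The convex function $G(x)=\frac12\int_\Sp(\phi_x^+)^2$ satisfies $|\nabla G|\le m$. Outside $K$,
\[
\nabla^2G(x)=\int_{\cC(x)\cap\Sp}u\otimes u\dd u=(d+2)\int_{\cC(x)\cap B}w\otimes w\dd w .
\]
Every bounded Borel set $A$ satisfies $\det\int_Aw\otimes w\dd w\ge c|A|_d^{d+2}$. To see this, make the matrix scalar by a volume preserving linear map and note that its trace is $\int_A|w|^2\ge c|A|_d^{1+2/d}$. Hence $\det\nabla^2G\ge c\sigma^{d+2}>0$ outside $K$. So $\nabla G$ maps $K[\delta]\setminus K$ injectively into $\delta B$, and (c) follows by a change of variables.
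\end{proof}

\subsection{Intrinsic volumes}

Kubota's formula writes $V_j(K)$ as the integral of the volume of the projection $K|L$ against an invariant measure on $j$-dimensional subspaces $L$. Let $\Theta$ be the measure on pairs $(L,\bar z)$, $\bar z\in\partial(K|L)$, formed from this measure and the surface measure of $\partial(K|L)$. For almost every pair, $K|L$ has a unique outer normal $u\in L$ at $\bar z$. Differentiating Kubota's formula along $K+tK'$, for all $K'$, shows that \emph{the image of $\Theta$ under $u$ is $\Psi_j$}. Put
\[
E=\R\bar z+L^\perp,\qquad Y_\lambda=\max_{x\in K_\lambda\cap E}\ip xu-h(u)\in[0,X_\lambda(u)].
\]
Then $(1+Y_\lambda/h(u))\bar z\in\partial(K_\lambda|L)$. Radial coordinates in $L$ give
\[
D_j(K,\lambda)=\int\frac{h(u)}j\,\E\big[(1+Y_\lambda/h(u))^j-1\big]\dd\Theta .
\]
By Lemmas \ref{lem:mom} and \ref{lem:mac},
\begin{equation}\label{eq:D}
D_j(K,\lambda)\le C\int\eps_{1/\lambda}\dd\Psi_j,\qquad
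0\le D_j(K,\lambda)-\int\E Y_\lambda\dd\Theta\le C\lambda^{-1/d}\int\eps_{1/\lambda}\dd\Psi_j .
\end{equation}
To find the limit law of $Y_\lambda$ we use a variant of Vitale's criterion by containment functionals \cite{Vit}.

\begin{lem}\label{lem:conv}
Let $Z_\lambda,Z$ be random closed convex subsets of $\R^{n+1}$ with interior points. Let $\ell$ be a linear form such that a.s.\ all the sets $Z\cap\{\ell\ge t\}$ are bounded. If $\P(A\subset Z_\lambda)\to\P(A\subset Z)$ for every finite $A$, then $\sup_{Z_\lambda}\ell\to\max_Z\ell$ in distribution.
\end{lem}

\begin{proof}
By inclusion-exclusion and Skorokhod's representation along a sequence, we may assume that a.s.\ $\one_{Z_\lambda}\to\one_Z$ at all rational points. This gives $\liminf\sup_{Z_\lambda}\ell\ge\max_Z\ell$. Suppose that along a subsequence there are $x_\lambda\in Z_\lambda$ with $\ell(x_\lambda)\ge\max_Z\ell+c$. Take a full-dimensional rational simplex $S\subset Z$, which eventually lies in $Z_\lambda$, and a point $p\in S$. Along a further subsequence, either $x_\lambda$ converges, or $[p,x_\lambda]$ converges to a ray on which $\ell\ge\ell(p)$. In both cases some $x\notin Z$ is a limit of points of $Z_\lambda$. Every interior point of $\conv(S\cup\{x\})$ then eventually lies in $Z_\lambda$. Some of these points are rational and outside $Z$, a contradiction.
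\end{proof}

\subsection{Face numbers}

Fix $\zeta\in\Sp$. As in the classical computation of the $h$-vector \cite{McM}, count each face of $K_\lambda$ at its highest vertex in direction $\zeta$. At a vertex with facet normals $u_1,\dots,u_d$, the number of descending edges is the number $\iota$ of positive coordinates of $\zeta$ in the basis $(u_i)$. This vertex is the top of exactly $\binom\iota k$ faces of dimension $k$. The Mecke formula and the substitution $t_i=\ip x{u_i}$ give
\begin{equation}\label{eq:f}
\E f_k(K_\lambda)=\frac{\lambda^d}{d!}\int e^{-\lambda m_q(x)}J_k(x)\dd x,\qquad
J_k(x)=\int_{(\cC(x)\cap\Sp)^d}\binom\iota k|\det(u_i)|\prod_iq(u_i,\ip x{u_i})\dd u_i .
\end{equation}
Since $m$ grows linearly and $J_k$ polynomially, the complement of $K[1]$ contributes $O(e^{-c\lambda})$. We discard it from now on. As $|\det(u_i)|\le C\sigma(x)$, we have
\begin{equation}\label{eq:J}
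J_k\le C\sigma^{d+1}\quad\text{on }K[1].
\end{equation}

\section{Answer to Question 1: proof for the general case}\label{sec:gen}

\subsection{Local limits}

Call $u\in\Sp$ \emph{regular} if
\[
h(u+v)=\ip z{u+v}+\tfrac12\ip{\cR v}v+o(|v|^2),\qquad v\in u^\perp,
\]
for some $z$ and some $\cR\ge0$. Almost every $u$ is regular. In that case $z$ is the only point of $K$ with normal $u$, and $\varrho(u)=\det\cR$. Suppose that $\varrho=\varrho(u)>0$ and set
\[
\theta=\varrho^{\frac1{d+1}}(\lambda q_u)^{-\frac2{d+1}},\qquad s=\theta^{\frac{d-1}2}\varrho^{-\frac12},\qquad\text{so that }\lambda q_u\theta s=1 .
\]
For $\xi,a\in u^\perp$ and $y\in\R$, use the coordinates
\[
x=(1+\theta y/h(u))z+\theta^{1/2}\cR^{1/2}\xi,\qquad w=u+\theta^{1/2}\cR^{-1/2}a .
\]
Then $\theta^{-1}\phi_x(w)\to y+\ip\xi a-|a|^2/2$ locally uniformly. The normal cone at $z$ is $\R_+u$, so $\cC(x)\cap\Sp$ shrinks to $u$. By concavity it corresponds to a bounded set of values of $a$, on which the spherical measure is $(1+o(1))s\dd a$. Hence, for a finite set $A$ with fixed coordinates,
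\begin{equation}\label{eq:local}
\lambda m_q(A)\to\int_{\R^{d-1}}\max_{(\xi,y)\in A}\big(y+\ip\xi a-|a|^2/2\big)^+\dd a .
\end{equation}
For a single point with $t=y+|\xi|^2/2>0$, the limit is $\mu(t)=\frac{\omega_{d-1}}{d+1}(2t)^{(d+1)/2}$.

\begin{lem}\label{lem:local}
If the normal $u$ of $(L,\bar z)$ is regular, then $\lambda^{\frac2{d+1}}\E Y_\lambda\to a_{d,j}\,\varrho(u)^{\frac1{d+1}}q_u^{-\frac2{d+1}}$.
\end{lem}

\begin{proof}
For $w=u/h(u)$ and $v\in z^\perp$ we have $h(w+v)=1+\frac12Q(v)+o(|v|^2)$, where the quadratic form $Q$ is degenerate exactly when $\varrho=0$. Apply Lemma \ref{lem:mac} to $W=\{v\in z^\perp:Q(v)+\gamma|v|^2\le\tau/2\}$, with $\gamma>0$ arbitrary and $\delta$ small. It shows that $\eps_\delta(u)$ is $O(\delta^{2/(d+1)})$, and is $o(\delta^{2/(d+1)})$ if $\varrho=0$. By Lemma \ref{lem:mom} this settles the case $\varrho=0$.

For $\varrho>0$, it shows that $Y_\lambda/\theta$ is bounded in $L^2$. The space $E$ corresponds to $\xi\in\cR^{-1/2}L^\perp$, which we identify with $\R^n\subset\R^{d-1}$. By \eqref{eq:local} and Lemma \ref{lem:conv}, $\E Y_\lambda/\theta\to\E Y$, where
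\[
Y=\max\{y:\ \xi\in\R^n,\ y+\ip\xi a\le b\text{ for all }(a,b)\in\Pi\}
\]
and $\Pi$ is a unit Poisson process on $\{b>|a|^2/2\}\subset\R^{d-1}\times\R$.

It remains to compute $\E Y$. Let $a'$ be the projection of $a$ on $\R^n$. By the Mecke formula, the optimal point $(\xi,y)$ and its active constraints $a_0,\dots,a_n$ have joint density proportional to
\[
e^{-\mu(t)}\,|\det((1,a_i')_i)|\,\one\{o\in\conv(a_0',\dots,a_n')\}\prod_i\one\{|a_i-\xi|^2<2t\}.
\]
Substitute $\xi=-\sqrt{2t}\,U$ and $a_i'=\xi+\sqrt{2t}\,U_i$. Then $Y=t(1-|U|^2)$, and $\mu(t)$ has the Gamma$(n+1)$ law and is independent of $(U,(U_i))$. The point $U$ is uniform in $\conv(U_0,\dots,U_n)$. The $U_i$ have the law of projections of independent uniform points of $B^{d-1}$, reweighted by $\det((1,U_i)_i)^2$.

Before reweighting, $\E|U_i|^2=\frac n{d+1}$ and $\E|U_i|^4=\frac{n(n+2)}{(d+1)(d+3)}$. After reweighting, the $U_i$ therefore form a determinantal process with kernel $\mathsf k(v,v')=1+(d+1)\ip v{v'}$. Its one- and two-point intensities are $\mathsf k(v,v)$ and $\mathsf k(v,v)\mathsf k(v',v')-\mathsf k(v,v')^2$, so
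\[
\E\sum_i|U_i|^2=\frac n{d+1}+\frac{n(n+2)}{d+3},\qquad\E\sum_{i\ne l}\ip{U_i}{U_l}=-\frac{2n}{d+1}.
\]
Consequently
\[
\E|U|^2=\frac{2\,\E\sum_i|U_i|^2+\E\sum_{i\ne l}\ip{U_i}{U_l}}{(n+1)(n+2)}=\frac{2n}{(n+1)(d+3)} .
\]
Since $\E t=\frac12\big(\frac{d+1}{\omega_{d-1}}\big)^{2/(d+1)}\Gamma(n+1+\frac2{d+1})/n!$, we get $\E Y=a_{d,j}$.
\end{proof}

Now let $z\in\partial K$ be a point of twice differentiability, with second fundamental form $\mathrm{II}$. If $\kappa(z)>0$, then by Legendre duality $u_z$ is regular and $\varrho(u_z)=1/\kappa(z)$. On the other hand,
\begin{equation}\label{eq:flat}
\kappa(z)=0\quad\Longrightarrow\quad\sigma((1+\tau)z)=o(\tau^{\frac{d-1}2})\quad\text{as }\tau\to0 .
\end{equation}
Indeed, fix $\gamma>0$. For small $\tau$ we have $(1-\tau)z\pm b\in K$ whenever $b\in u_z^\perp$ and $\mathrm{II}(b)+\gamma|b|^2\le r\tau$. By \eqref{eq:slab}, $\sigma((1+\tau)z)\le C\tau^{(d-1)/2}\det(\mathrm{II}+\gamma I)^{1/2}$.

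\subsection{Proof of Theorem \ref{th:gen} (i): the defect volume}

Here $\Theta$ is the surface measure of $\partial K$. The function $\lambda^{2/(d+1)}\E Y_\lambda$ converges almost everywhere to the claimed integrand. Where $\kappa>0$ this is Lemma \ref{lem:local}. Where $\kappa=0$ the limit is infinite, because \eqref{eq:msigma} and \eqref{eq:flat} give $\P(Y_\lambda\ge T\lambda^{-2/(d+1)})\to1$ for every $T$. If the integral diverges, Fatou's lemma and \eqref{eq:D} conclude.

Suppose that it converges. Since $\kappa$ is the density of the absolutely continuous part of the Gauss curvature measure, $\int_{\partial K}g(u_z)\kappa(z)\dd z\le\int_\Sp g$ for $g\ge0$. By H\"older's inequality, for every Borel set $A\subset\partial K$,
\begin{equation}\label{eq:holder}
\int_A\eps_\delta(u_z)\dd z\le\|\eps_\delta\|_{L^{d+2}(\Sp)}\Big(\int_A\kappa^{-\frac1{d+1}}\Big)^{\frac{d+1}{d+2}} .
\end{equation}
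Inserting the case $A=\partial K$ in Proposition \ref{prop:key}(b) gives $\|\eps_\delta\|_{L^{d+2}}=O(\delta^{2/(d+1)})$. Then \eqref{eq:holder} shows that the functions $\delta^{-2/(d+1)}\eps_\delta(u_z)$ are uniformly integrable. By Lemma \ref{lem:mom} so are the functions $\lambda^{2/(d+1)}\E Y_\lambda$, and \eqref{eq:D} concludes. \qed

\subsection{Proof of Theorem \ref{th:gen} (ii): the other intrinsic volumes}

Let $\psi$ be the density of $\Psi_j$. By absolute continuity, Lemma \ref{lem:local} applies $\Theta$-almost everywhere. Proposition \ref{prop:key}(a) with $j=1$ and H\"older's inequality give, for Borel sets $A\subset\Sp$,
\[
\int_A\eps_\delta\dd\Psi_j\le C\delta^{\frac2{d+1}}\|\psi\one_A\|_{L^{1+1/d}} .
\]
So $\delta^{-2/(d+1)}\eps_\delta(u)$ is uniformly integrable for $\Psi_j$, hence for $\Theta$. We conclude as before. \qed

\subsection{Proof of Theorem \ref{th:gen} (iii): the face numbers}

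Use the coordinates \eqref{eq:radial}. On $K[1]$ we have $\partial_\tau m=\int_{\cC(x)\cap\Sp}\ip zu\dd u\ge c\sigma$. Thus, for each $z$,
\begin{equation}\label{eq:ray}
\int_0^\infty\sigma\,\one\{m\le\delta\}\dd\tau\le C\delta .
\end{equation}
Write $\sigma^{d+1}=(\sigma^{d+2})^{\frac d{d+1}}\sigma^{\frac1{d+1}}$. H\"older's inequality and Proposition \ref{prop:key}(c) give, for $A\subset\partial K$,
\begin{equation}\label{eq:UI}
\int_A\int_0^\infty\sigma^{d+1}\one\{m\le\delta\}\dd\tau\dd z\le C|A|_{d-1}^{\frac1{d+1}}\,\delta^{\,d-\frac{d-1}{d+1}} .
\end{equation}
Multiply \eqref{eq:f} by $\lambda^{-(d-1)/(d+1)}$ and fix an integer $T$. By \eqref{eq:J} and \eqref{eq:UI}, the region $\{T/\lambda<m\le1\}$ contributes at most $C\sum_{l\ge T}(l+1)^de^{-cl}$. Write the contribution of $\{m\le T/\lambda\}$ as $\int_{\partial K}I_\lambda(z)\dd z$. By \eqref{eq:UI}, the functions $I_\lambda$ are uniformly integrable. We now find their pointwise limit.

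If $\kappa(z)=0$, then \eqref{eq:msigma} and \eqref{eq:flat} give $\sigma=o(m^{(d-1)/(d+1)})$ along the ray. With \eqref{eq:J} and \eqref{eq:ray}, this yields $I_\lambda(z)\to0$.

If $\kappa(z)>0$ and $u=u_z\ne\pm\zeta$, use the local coordinates with $\xi=0$. The cone $\cC(x)$ converges to the ball $\{|a|^2<2y\}$. In the linear coordinates $(w_0,a)\mapsto w_0u+\theta^{1/2}\cR^{-1/2}a$, the direction of $\zeta$ converges to a direction with $w_0=0$. By rotation invariance of the ball,
\[
(q_u^ds^{d+1})^{-1}J_k(x)\to(2y)^{\frac{d^2-1}2}\cM_k(B^{d-1}),
\]
boundedly for bounded $y$. Moreover $\lambda m\to\mu(y)/q_u$ and $\lambda^dq_u^ds^{d+1}\theta=(\lambda q_u)^{\frac{d-1}{d+1}}\kappa^{\frac d{d+1}}$. Hence
\[
I_\lambda(z)\to\kappa(z)^{\frac d{d+1}}q_u^{\frac{d-1}{d+1}}\,\frac{\cM_k(B^{d-1})}{d!}\int_0^\infty e^{-\mu(y)}(2y)^{\frac{d^2-1}2}\one\{\mu(y)\le q_uT\}\dd y .
\]
Integrate over $z$, let $T\to\infty$, and take $\mu(y)$ as the variable of integration. \qed

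\section{Answer to Question 1: proof for the polytopal case}\label{sec:poly}

\subsection{Proof of Theorem \ref{th:poly} (i): the intrinsic volumes}

For an $n$-dimensional polytope $G$ and $w\in G$, put $W_G(w)=(G-w)\cap(w-G)$.

\begin{lem}\label{lem:simplex}
If $G$ has $N$ vertices and $0<\beta<1$, then $\int_G|W_G(w)|_n^{-\beta}\dd w\le C_{n,\beta}N^{n+1}|G|_n^{1-\beta}$.
\end{lem}

\begin{proof}
Cover $G$ by at most $N^{n+1}$ simplices $S=\conv(p_0,\dots,p_n)\subset G$. Let $w\in S$ have barycentric coordinates $x_i$, of which $x_0$ is the largest. Then $W_G(w)\supset\sum_{i\ge1}[-1,1]\frac{x_i}n(p_i-p_0)$, so $|W_G(w)|_n\ge c|S|_n\prod_ix_i$. The function $\prod_ix_i^{-\beta}$ is integrable.
\end{proof}

For a polytope, $\Psi_j$ is the sum over the $(j-1)$-faces $F$ of $\omega_n^{-1}|F|_{j-1}\dd u$ on $N_F$. For almost every $L$, each facet of $K|L$ is the one-to-one image of such a face. So $\bar z$ lifts to a point $z\in F$, which is uniformly distributed given $L$ and $F$. The image of $\Theta$ under $(z,u)$ is therefore $\omega_n^{-1}\dd z\dd u$ on $\bigcup_FF\times N_F$.

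The set $N_F$ is the radial image of the $n$-face $F^*$ of $K^\circ$ conjugate to $F$. By Lemma \ref{lem:mac},
\[
\lambda^{1/j}\eps_{1/\lambda}(u)\le C|W_{F^*}(u/h(u))|_n^{-1/j},\qquad u\in N_F.
\]
As $j\ge2$, the right side is integrable by Lemma \ref{lem:simplex}. In view of \eqref{eq:D} and Lemma \ref{lem:mom}, it suffices to prove that, for $z$ and $u$ in the relative interiors of $F$ and $N_F$,
\begin{equation}\label{eq:polylim}
\lambda^{1/j}Y_\lambda\to|(F-z)^\circ|_{j-1}^{-1/j}\,h_{Z_F}(u)\quad\text{in distribution.}
\end{equation}

Put $\theta=\lambda^{-1/j}$. Write directions as $w=\nu+\theta a$, with $\nu\in\Sp\cap F^\perp$ and $a$ parallel to $F$. We have $\theta^{-1}h_{K-z}(w)\ge h_{F-z}(a)\ge c|a|$. The first inequality is an equality for small $\theta$ if $\nu$ is relatively interior to $N_F$, and its left side tends to infinity if $\nu\notin N_F$. For a finite set $A$, only bounded $a$ contribute to $m_q(z+\theta A)$, and there the spherical measure is $(1+o(1))\theta^{j-1}\dd a\dd\nu$. By dominated convergence,
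\[
\lambda m_q(z+\theta A)\to\int_{N_F}\!q_\nu\!\int\big(\max_{x\in A}\ip x\nu-h_{F-z}(a)\big)^+\dd a\dd\nu
=|(F-z)^\circ|_{j-1}\int_{N_F}\frac{q_\nu}j\big(\max_{x\in A}\ip x\nu^+\big)^j\dd\nu .
\]
Orthogonal projection identifies $E$ with $F^\perp$ and preserves $\ip\cdot u$. Under this identification, the containment probabilities of $\theta^{-1}(K_\lambda\cap E-z)$ converge to those of $|(F-z)^\circ|_{j-1}^{-1/j}Z_F$. Almost surely $u$ is interior, in $F^\perp$, to the positive hull of finitely many normals of $Z_F$. So Lemma \ref{lem:conv} applies and gives \eqref{eq:polylim}. \qed

\subsection{Proof of Theorem \ref{th:poly} (iii): the face numbers}

Choose $\zeta$ orthogonal to no edge of $K$. As in \cite{BB}, we split the computation according to flags. Let $F_0\subset\dots\subset F_{d-1}=F$ be a flag, $u$ the normal of $F$, $p_i$ the centroid of $F_i$, and $v_i=p_i-p_{i-1}$. The simplices $\conv(p_0,\dots,p_{d-1})$ tile $\partial K$. We parametrize ours by
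\[
z=p_0+\sum_{i=1}^{d-1}t_iv_i,\qquad t_i=\lambda^{-(\gamma_1+\dots+\gamma_i)},\qquad\gamma\in(0,\infty)^{d-1}.
\]
Define $T:\R^{d-1}\to u^\perp$ by $T\mathrm e_i=t_iv_i$, so that $\mathrm dz=|\det T|\log^{d-1}\!\lambda\dd\gamma$. The contribution of the flag to \eqref{eq:f} is $\log^{d-1}\!\lambda\int H_\lambda(\gamma)\dd\gamma$, where $x=(1+\tau)z$ and
\[
H_\lambda(\gamma)=h(u)|\det T|\,\frac{\lambda^d}{d!}\int_0^\infty e^{-\lambda m_q(x)}J_k(x)(1+\tau)^{d-1}\one\{m(x)\le1\}\dd\tau .
\]
Put $\theta=(|\det T|/(\lambda q_F))^{1/d}$ and $g=\sum_ii\gamma_i$. Then $t_{d-1}/\theta$ is a constant multiple of $\lambda^{(1-g)/d}$.

\emph{Domination.} For $l\ge i$ we have $p_l\pm cv_i\in F_l$, and the points $p_l$ with $l\ge i$ have total weight $t_i$ in $z$. Hence $z\pm ct_iv_i\in K$, and \eqref{eq:slab} gives $\sigma(x)\le C\prod_i\min(1,\tau/t_i)$. By \eqref{eq:msigma} and \eqref{eq:J}, the integrand of $H_\lambda$, prefactor included, is at most
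\begin{equation}\label{eq:dom}
C(\lambda m)^de^{-c\lambda m}\min(1,t_{d-1}/\tau)\,\frac{\mathrm d\tau}\tau,\qquad\text{and}\qquad\lambda m\le C(\tau/\theta)^d .
\end{equation}
Since $m$ is convex in $\tau$ and vanishes at $0$, we have $\mathrm d\tau/\tau\le\mathrm dm/m$. Thus $H_\lambda\le C$, and the part where $\lambda m\notin[1/M,M]$ is uniformly small for large $M$. Also, \eqref{eq:dom} gives $H_\lambda\le Ct_{d-1}/\theta$. So $H_\lambda\le C\min(1,\lambda^{(1-g)/d})$. Dominated convergence applies, and only $\{g<1\}$ contributes to the limit. This set has volume $(d-1)!^{-2}$.

\emph{Convergence.} Fix $\gamma$ with $g<1$, so that $1=t_0\gg t_1\gg\dots\gg t_{d-1}\gg\theta$. Let $\ell\ge0$ be a facet inequality of $F$, and let $i$ be the first index with $\ell(p_i)>0$. Then $\ell(z)\sim t_i\ell(p_i)$. The affine function $\xi\mapsto\ell(z+T\xi)/\ell(z)$ tends to $1+\xi_i$ if $i\ge1$, and to $1$ if $i=0$. Every $i\ge1$ occurs, because some facet of $F$ contains $F_{i-1}$ but not $F_i$. Hence the polar of $F'=T^{-1}(F-z)$ converges to $-\Delta$.

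Put $\tau=\theta y/h(u)$ and $w=u+\theta(T^*)^{-1}a$. For bounded $a$ we have $w\to u$, so eventually $h(w)=h_F(w)$, and
\[
\theta^{-1}\phi_x(w)=y(1+o(1))-h_{F'}(a).
\]
In the coordinate $a$, the convex cone $\cC(x)$ therefore converges to $-y\Delta$. The spherical measure is $(1+o(1))s\dd a$ with $s=\theta^{d-1}/|\det T|$, and $\lambda q_F\theta s=1$. Since $v_1$ is parallel to an edge, the direction of $\zeta$ in the new linear coordinates tends to $(0,\pm\mathrm e_1)$. The sign is irrelevant, as an affine symmetry of $\Delta$ exchanges $o$ and $\mathrm e_1$. Thus, locally uniformly in $y>0$,
\[
\lambda m_q(x)\to y^d/d!,\qquad J_k(x)\sim q_F^ds^{d+1}y^{d^2-1}\cM_k(\Delta).
\]
As $\lambda^dq_F^ds^{d+1}\theta|\det T|=1$, we obtain
\[
H_\lambda(\gamma)\to\frac{\cM_k(\Delta)}{d!}\int_0^\infty e^{-y^d/d!}y^{d^2-1}\dd y=\frac{(d!)^d}{d^2}\cM_k(\Delta).
\]
Each flag therefore contributes $(c_{d,k}+o(1))\log^{d-1}\lambda$. \qed

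\subsection{Proof of Theorem \ref{th:poly} (ii): the mean width}

The Mecke formula gives a weighted Efron identity, in which the sum runs over the pairs that define facets of $K_\lambda$:
\[
\E\sum_{(u,t)}\frac1{q(u,t)}=\lambda\int_\Sp\E X_\lambda(u)\dd u=\lambda\,\omega_{d-1}D_1(K,\lambda).
\]
Count each facet at its highest vertex. The left side is then given by \eqref{eq:f} with $k=d-1$ and one more factor $1/q(u_i,\ip x{u_i})$ in $J_{d-1}$. This factor is bounded, and it tends to $1/q_F$ in the convergence step above. So each flag ending in $F$ contributes $(c_{d,d-1}/q_F+o(1))\log^{d-1}\lambda$. \qed

\section{Answer to Question 2: the extremal rates}\label{sec:rates}

In this section $1<j<d$, so that $1\le n\le d-2$.

\subsection{Proof of Theorem \ref{th:rates} (i) and (ii)}\label{sec:bounds}

The upper bound follows from \eqref{eq:D}, Proposition \ref{prop:key}(a) and H\"older's inequality.

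For the lower bound, note that for $\Theta$-almost every $(L,\bar z)$ some ball in $K|L$ contains $\bar z$. Fix such a pair and let constants depend on it. For small $\tau$, $K|L$ contains a regular $(j-1)$-simplex with centre $(1-\tau)\bar z$ and inradius $c\sqrt\tau$. Lift its vertices to $K$. The centroid $z'$ of the lifted simplex lies in $E$, and it is the centre of a $(j-1)$-dimensional ball of radius $c\sqrt\tau$ contained in $K$. By \eqref{eq:slab} and \eqref{eq:msigma}, the point $x=(1+3\tau)z'$ satisfies $m_q(x)\le C\tau^{(j+1)/2}$. If $x\in K_\lambda$, then $Y_\lambda\ge r\tau$. Taking $\tau=\lambda^{-2/(j+1)}$ shows that $\liminf\lambda^{2/(j+1)}\E Y_\lambda>0$. Fatou's lemma and \eqref{eq:D} prove $(i)$.

For $(ii)$, let $K=A+B$ with $A=[-1,1]^{j-1}\times\{0\}^{n+1}$. For almost every $L$, the space $L\cap A^\perp$ is spanned by a unit vector $u$, and $u+\frac12A$ projects onto a subset of $\partial(K|L)$ of positive measure. Let $z\in u+\frac12A$ and $w\in\cC((1+\tau)z)\cap\Sp$. Then
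\[
h_A(w)+1<\tfrac12h_A(w)+\ip uw+R\tau,
\]
so $h_A(w)\le C\tau$ and $|w-u|\le C\sqrt\tau$. Hence $m_q((1+\tau)z)\le C\tau\cdot\tau^{j-1}\tau^{n/2}=C\tau^{(d+j)/2}$. It follows that $\E Y_\lambda\ge c\lambda^{-2/(d+j)}$ on a set of positive $\Theta$-measure. \qed

\medskip
For this last body, all principal radii equal $1$ almost everywhere on $\Sp$, and yet $\lambda^{2/(d+1)}D_j(K,\lambda)\to\infty$. So the singular part of $\Psi_j$ cannot be ignored in Theorem \ref{th:gen} $(ii)$.

\subsection{Construction of a body with the fastest rate}

Flat $(j-1)$-faces produce the rate $\lambda^{-1/j}$, so we want to bend them. Doing so creates new flat $(j-1)$-faces with thinner normal cones, which we bend in turn. On the polar side each step is a Minkowski addition. We write $F(P,v)$ for the face of $P$ with outer normal $v$.

Fix maximal $2^{-l}$-separated sets $\cX_l\subset\Sp$ with $\cX_0\subset\cX_1\subset\cdots$. For a nonempty closed set $\Sigma\subset\Sp$ and an integer $p\ge1$, put $s=\dist(\cdot,\Sigma)$, $\rho=2^{-p}$, $\bar s=\max(s,4\rho)$, and
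\[
N^p=\bigcup_{l\le p}\{x\in\cX_l:s(x)\le9\cdot2^{-l}\},\qquad P^p=\conv N^p,\qquad P^\infty=\overline{\textstyle\bigcup_pP^p}.
\]
The vertices of $F(P^p,v)$ are the points of $N^p$ nearest to $v$. The following facts hold for all $v\in\Sp$.

\begin{enumerate}
\item[(N1)] \emph{$\dist(v,N^p)\le\bar s(v)/4$, and hence $h_{P^p}(v)\ge1-\bar s(v)^2/32\ge7/8$.} Indeed, take the largest $l\le p$ with $s(v)\le8\cdot2^{-l}$, and the point of $\cX_l$ nearest to $v$.
\item[(N2)] \emph{The faces $F(P^p,v')$ with $|v'-v|\le\bar s(v)/5$ have at most $C$ vertices altogether.} By (N1) these vertices lie within $\bar s(v)/2$ of $v$. So they all belong to one $\cX_l$ with $2^{-l}\ge\bar s(v)/18$.
\item[(N3)] \emph{$P^\infty\subset P^p+2\rho B$, and $F(P^\infty,v)=F(P^p,v)$ if $s(v)>9\rho$.} Both follow from (N1), since the points added after level $p$ satisfy $s\le9\rho/2$.
\end{enumerate}

Let $\Sigma_1$ be a single point. Denote by $s_k,\bar s_k,P_k^p$ the objects attached to $\Sigma_k$, and define recursively
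\[
\Sigma_{k+1}=\Sigma_k\cup\overline{\{v\in\Sp:\dim F(P_1^\infty+\dots+P_k^\infty,v)\ge n\}} .
\]
With $\alpha_k=e^{-k^2}$, our body is
\[
K=\Big(\sum_{k\ge1}\alpha_kP_k^\infty\Big)^\circ .
\]

\begin{lem}\label{lem:skel}
Let $T_k=\{v\in\Sp:\dim F(P_1^p+\dots+P_k^p,v)\ge n\}$. Then $|T_k|_{j-1}\le(Ck^np)^k$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Put $I_k=\int_\Sp\bar s_k^{\,-n}$. Since $n<d-1$, we have $I_1\le C$. By Vitali's covering lemma, cover $\Sp$ by caps $B_i$ with centres $v_i$ and radii $r_i=\bar s_k(v_i)/10$, such that the caps of radii $r_i/5$ are disjoint. As $\bar s_k$ is $1$-Lipschitz, $\sum_ir_i^{j-1}\le CI_k$.

For $l\le k$ we have $\bar s_l\ge\bar s_k$. By (N2), the faces $F(P_l^p,v)$ with $l\le k$ and $v$ in the doubled cap $2B_i$ have at most $Ck$ edge directions altogether. A point of $T_k\cap2B_i$ is orthogonal to $n$ independent directions among these. So $T_k\cap2B_i$ lies in a union $U_i$ of at most $Ck^n$ great spheres of dimension $j-1$. This gives $|T_k|_{j-1}\le Ck^nI_k$.

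We claim that $\bar s_{k+1}\ge\min\big(r_i,\max(\rho,\dist(\cdot,U_i))\big)$ on $B_i$. If $\bar s_k(v_i)\le12\rho$, this holds because $r_i\le4\rho$. Otherwise $s_k>9\rho$ on $2B_i$, and by (N3) the points of $\Sigma_{k+1}$ interior to $2B_i$ lie in $U_i$, which proves the claim. The spheres in $U_i$ have codimension $n$ in $\Sp$, so $\int_{B_i}\bar s_{k+1}^{\,-n}\le Ck^np\,r_i^{j-1}$. Hence $I_{k+1}\le Ck^np\,I_k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:rates} (iii)}

Put $\delta=1/\lambda$, $\beta=\frac2{j+1}$, $p=\lceil\log_2\lambda\rceil$ and $M=\lceil\sqrt{\log\lambda}\,\rceil$. Then $\rho\le\delta$ and $\alpha_M\le\delta$. Consider the polytopes
\[
Q=\sum_{k\le M}\alpha_kP_k^p,\qquad K'=Q^\circ\supset K .
\]
By (N1), $K'$ lies between two fixed balls centred at $o$, so the constants of Section \ref{sec:tools} for $K'$ do not depend on $\lambda$. By (N3), $K'\subset(1+C\delta)K$. Since $K_\lambda\subset K'_\lambda$, \eqref{eq:D} applied to $K'$ gives
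\begin{equation}\label{eq:reduce}
D_j(K,\lambda)\le C\delta+D_j(K',\lambda)\le C\delta+C\sum_F|F|_{j-1}\int_{F^*}\tau_\delta(w)\dd w .
\end{equation}
Here $F$ runs over the $(j-1)$-faces of $K'$, $F^*$ is the conjugate $n$-face of $Q$, and $\tau_\delta$ refers to $K'$. The faces $F$ project radially onto $T_M$, so $\sum_F|F|_{j-1}\le C|T_M|_{j-1}$. We will show that, for every $F$,
\begin{equation}\label{eq:face}
\int_{F^*}\tau_\delta(w)\dd w\le e^{CM}\delta^\beta .
\end{equation}
Then \eqref{eq:reduce} and Lemma \ref{lem:skel} give $D_j(K,\lambda)\le(CM^np)^M\delta^\beta$, which is the desired bound.

Write $F^*=F(Q,v)=\sum_l\alpha_lF(P_l^p,v)$. By (N2), it has at most $C^M$ vertices. Let $k\le M$ be the first index with $s_k(v)\le9\rho$, and put $k=M+1$ if there is none. We claim that
\begin{equation}\label{eq:thin}
|F^*|_n\le C\alpha_{k-1}.
\end{equation}
This is trivial for $k\le2$. For $k\ge3$ we have $v\notin\Sigma_{k-1}$, so by (N3) the sum of the first $k-2$ summands has dimension less than $n$. The remaining summands have total diameter at most $C\alpha_{k-1}$, and \eqref{eq:thin} follows. If $k=M+1$, this already proves \eqref{eq:face}.

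Suppose that $k\le M$. By (N1), for $x\in\Sp$,
\[
h_{P_k^p}(x)\ge1-\tfrac1{32}(|x-v|+9\rho)^2\ge1-\tfrac14|x-v|^2-C\rho .
\]
Now $1-\frac14|x-v|^2$ is the support function of the ball with diameter $[o,v]$. So this ball lies in $P_k^p+C\rho B$. For $b\in v^\perp$, the point $v+b/\alpha_k$ is within $|b|^2/\alpha_k^2$ of the ball. Also, $F(P_k^p,v)$ lies within $C\rho$ of $v$. Therefore
\[
\dist(w'+b,Q)\le C\rho+|b|^2/\alpha_k\qquad(w'\in F^*,\ b\in v^\perp).
\]
Let $w\in F^*$ and $\tau=\tau_\delta(w)$. Either $\tau\le C\rho$, or Lemma \ref{lem:mac} applies to the $(d-1)$-dimensional set
\[
W=W_{F^*}(w)+c\sqrt{\tau\alpha_k}\,(B\cap v^\perp).
\]
In the second case it gives $\tau(\tau\alpha_k)^{(j-1)/2}|W_{F^*}(w)|_n\le C\delta$. In both cases,
\[
\tau\le C\delta+C\delta^\beta\alpha_k^{-(1-\beta)}|W_{F^*}(w)|_n^{-\beta}.
\]
By Lemma \ref{lem:simplex} and \eqref{eq:thin}, $\int_{F^*}\tau_\delta\le C\delta+e^{CM}\delta^\beta(\alpha_{k-1}/\alpha_k)^{1-\beta}$. Since $\alpha_{k-1}/\alpha_k\le e^{2M}$, this proves \eqref{eq:face}. \qed

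\section{Further results and questions}\label{sec:further}

\subsection{Random convex hulls}

Let $\Pi_\lambda$ be the convex hull of a Poisson process of intensity $\lambda$ in an arbitrary convex body, which we write as $K^\circ$. Take $T$ with $K[1]\subset TB$ and $q=\min(t,T)^{-d-1}$. The points $u/t$ with $(u,t)\in\eta_\lambda$ and $h(u)<t<T$ form a Poisson process of intensity $\lambda$ in $K^\circ\setminus T^{-1}B$. Hence we can couple so that $\Pi_\lambda=K_\lambda^\circ$ whenever $K_\lambda\subset TB$.

By \eqref{eq:f}, the mean number of vertices of $K_\lambda$ outside $TB$ is exponentially small. The number of its other vertices, and the face numbers of $\Pi_\lambda$, are bounded by a polynomial in a Poisson variable of mean $O(\lambda)$. So the exceptional event is negligible, and Theorem \ref{th:gen} $(iii)$ gives
\[
\lambda^{-\frac{d-1}{d+1}}\,\E f_k(\Pi_\lambda)\to b_{d,d-1-k}\int_{\partial K}\kappa(z)^{\frac d{d+1}}h(u_z)^{1-d}\dd z .
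\]
By Hug's polarity formula \cite{Hug}, the integral is the affine surface area of $K^\circ$. Thus the Poisson version of Reitzner's theorem on face numbers \cite{Rei} holds with no smoothness assumption.

\subsection{Open questions}

Theorem \ref{th:rates} determines the fastest rate only up to a factor $\lambda^{o(1)}$. We do not know whether this factor can be taken to be a power of $\log\lambda$, as it is for $j=1$. Nor do we know the weakest condition on $K$ under which Theorem \ref{th:gen} $(ii)$ holds for $1<j<d$.

\end{document}
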